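\documentclass[epj]{svjour}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Can self-gravitating particles destroy a nearly extremal BTZ black hole?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\abstract{D\"{u}zta\c{s} argued, to second order in the deviation from extremality, that an induced increase in the angular velocity protects Ba\~{n}ados-Teitelboim-Zanelli (BTZ) black holes from overspinning. This argument and the more recent energy inequalities constrain the final parameters, but do not show that a regular final state is reached. Here we solve the evolution problem for dilute clouds of collisionless particles, with full backreaction and without symmetry. We prove that the cloud is absorbed in finite advanced time, that no naked singularity forms, and that the exterior then coincides exactly with a BTZ black hole. Only the supremum of the distribution function has to be small. The threshold is uniform up to and including extremality, and persists in the near-horizon region occupied by the challenging particles. If the cloud surrounds an initial horizon, the final black hole is strictly subextremal and the modified absorption condition is replaced by an exact inequality.
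\PACS{{04.20.Dw}{Singularities and cosmic censorship}}}
\maketitle

\section{Introduction}
The black hole of Ba\~{n}ados, Teitelboim and Zanelli (BTZ) solves the (2+1) dimensional vacuum Einstein equations with $\Lambda=-1/\ell^2$ \cite{btz}. We set $\ell=1$ and write its metric in ingoing coordinates:
\begin{equation}
ds^2=-N^2dv^2+2\,dv\,dr+r^2(d\phi+N^\phi dv)^2 ,
\label{btz}
\end{equation}
\begin{equation}
N^2=r^2-M+\frac{J^2}{4r^2},\qquad N^\phi=-\frac{J}{2r^2}.
\end{equation}
For $M>0$ there is an event horizon precisely when $M\geq|J|$, with radius
\begin{equation}
r_+=\tfrac12\left(\sqrt{M+J}+\sqrt{M-J}\right).
\label{rplus}
\end{equation}
Weak cosmic censorship \cite{penrose} predicts that infalling matter cannot remove this horizon and expose a singularity. Wald proposed to test the prediction with particles carrying a large angular momentum \cite{wald}. At first order such experiments are governed by Needham's condition $\delta M\geq\Omega\,\delta J$, where $\Omega$ is the angular velocity of the horizon \cite{needham}.

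Rocha and Cardoso found that test particles do not overspin an extremal BTZ black hole \cite{rc}. D\"{u}zta\c{s} pointed out that Needham's condition leaves a narrow window open for a nearly extremal one \cite{d16}. He later closed this window, to second order and for a particular value of $\delta M$, by adding to $\Omega$ an induced term $\delta J/(2M)$ modelled on the work of Will \cite{d24,will}. Chen, Lin and Ning had excluded overspinning at second order with the method of Sorce and Wald, assuming linear stability \cite{cln,sw}. Furugori, Yoshida and Yoshimura recently gave a perturbative criterion which rules out final states that admit no trapped surface \cite{fyy}. The strongest result known to us is due to McSharry, Reall and Santos \cite{mrs}. Under the dominant energy condition, they prove a quasi-local bound $M\geq|J|$ outside a trapped circle, without symmetry or smallness.

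All these results restrict the parameters of a space-time which is supposed to exist. They leave open whether the matter is absorbed, and whether it produces a visible singularity on the way. The theorems on the evolution that we know of assume symmetry. Cicortas proved weak cosmic censorship for circularly symmetric scalar fields in (2+1) dimensions \cite{cic}. Angelopoulos, Kehle and Unger proved the stability of extremal and nearly extremal Reissner-Nordstr\"{o}m black holes in spherical symmetry \cite{aku1,aku2}.

In this work we carry out the experiment in the nonlinear Einstein-Vlasov system. We prove that the BTZ family is asymptotically stable against compactly supported clouds of particles, without symmetry and uniformly in the extremal limit. We are not aware of an earlier nonlinear stability theorem without symmetry that includes an extremal black hole.

We first formulate the problem and state the theorem. Then we study the capture of test particles, reduce the field equations to radial equations, and construct the solution. Finally we relate the final parameters to those of the initial black hole.

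\section{Overspinning problem with backreaction}
\label{setup}
From now on $M$ and $J$ are the total charges of the black hole and the cloud. In Section \ref{bound} we show that an initial horizon forces $M\geq|J|$, independently of the evolution. We may therefore write
\begin{equation}
M=r_+^2(1+\Omega^2),\qquad J=2r_+^2\Omega,\qquad |\Omega|\leq1 .
\end{equation}
The surface gravity is $\kappa=r_+(1-\Omega^2)$. To resolve the region near the horizon we use the familiar co-rotating scaling \cite{bh}, with a parameter $\lambda>0$:
\begin{equation}
w=\lambda v,\quad x=\frac{r-r_+}{\lambda},\quad \psi=\phi-\Omega v,\quad k=\frac{\kappa}{\lambda}.
\end{equation}
With $r=r_++\lambda x$ and $Y=x(r+r_+)$, the metric (\ref{btz}) becomes
\begin{equation}
\bar g=-F\,dw^2+2\,dw\,dx+r^2(d\psi+\beta\,dw)^2,
\label{bg}
\end{equation}
\begin{equation}
F=\frac{Y(Y+kr_+)}{r^2},\qquad \beta=\frac{\Omega Y}{r^2}.
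\end{equation}
We call (\ref{bg}) the background. It depends smoothly on the parameters $\sigma=(r_+,\Omega,\lambda,k)$, which range over
\begin{equation}
r_+>0,\quad \lambda\geq0,\quad k\geq0,\quad k\lambda=r_+(1-\Omega^2).
\label{params}
\end{equation}
The extremal black holes have $k=0$. We have included $\lambda=0$, where (\ref{bg}) is a near-horizon geometry, so that the nearly extremal limit takes place in a compact set of parameters.

We fix $h>0$ and always require $4\lambda h\leq r_+$. The solution will be constructed on
\begin{equation}
\mathcal D=\left\{w\geq0,\ \ x\geq x_{\rm in}(w)=-he^{-5hw}\right\}.
\end{equation}
For $-h\leq x<0$ we have $r\geq3r_+/4$ and $-2r_+|x|\leq Y<0$, so that
\begin{equation}
\frac F2\leq\frac{Y^2}{2r^2}\leq4x^2\leq4h|x| .
\label{Fbound}
\end{equation}
The gradient of $y=x-x_{\rm in}(w)$ has squared norm $F-10h|x_{\rm in}|<0$ at $y=0$. Thus the inner boundary of $\mathcal D$ is spacelike, and future-directed causal curves can only leave through it.

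We use a gauge of Newman-Unti type \cite{nu}. The surfaces $w=\text{const}$ are ingoing light cones. Along their generators $\psi$ is constant and $x$ is an affine parameter. A frame $l,n,s$ is parallel along the generators, where $n=-\partial_x$ and the only non-zero products are $l\cdot n=-1$ and $s\cdot s=1$. In the background we obtain it by parallel transport of
\begin{equation}
l=\partial_w+\tfrac12F\partial_x-\beta\partial_\psi,\qquad s=r^{-1}\partial_\psi
\label{natural}
\end{equation}
from $x=0$. It is independent of $w,\psi$ and smooth in $\sigma$. As the boundary condition, we demand that the metric and the frame equal those of the background at large $x$.

The particles have rest mass $m\geq0$ and momenta
\begin{equation}
p=P\,l+q\,s+\frac{m^2+q^2}{2P}\,n,\qquad P>0 .
\end{equation}
Their distribution function $f\geq0$ depends on $w$ and on $z=(x,\psi,P,q)$. The Einstein-Vlasov system requires that $f$ is constant along geodesics and that
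\begin{equation}
G_{ab}-g_{ab}=T_{ab},\qquad T_{ab}=\int p_ap_b\,f\,\frac{dP\,dq}{P},
\label{ev}
\end{equation}
where $8\pi G$ has been absorbed in $f$.

We call a pair $(\sigma,z)$ with $x\geq-h$ \emph{captured} if the background geodesic starting from $z$ at $w=0$ reaches the inner boundary at finite $w$. We will see that every pair is captured when $m>0$. For $m=0$ the captured particles include all the ingoing ones, and all those whose angular momentum exceeds their energy in absolute value.

\medskip\noindent\textbf{Theorem.} \emph{Fix $m\geq0$, $h>0$ and a compact set $\mathcal K$ of captured pairs. There are positive constants $\alpha_0,w_1,x_1,C$, depending only on $m,h,\mathcal K$, with the following property. Let $\sigma$ and a smooth function $f_0(z)\geq0$ on $x\geq-h$ satisfy}
\begin{equation}
\{\sigma\}\times{\rm supp}\,f_0\subset\mathcal K,\qquad \alpha:=\sup f_0\leq\alpha_0 .
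\end{equation}
\emph{Then the Einstein-Vlasov system has a smooth solution on all of $\mathcal D$, with $f=f_0$ at $w=0$, such that:}
\begin{enumerate}
\item[(i)] \emph{$f=0$ and $g=\bar g$ wherever $x\geq x_1$ or $w\geq w_1$;}
\item[(ii)] \emph{the components of the frame, the connection and the curvature differ from their background values by at most $C\alpha$;}
\item[(iii)] \emph{the inner boundary is spacelike.}
\end{enumerate}
\emph{It is unique among the smooth solutions in this gauge, with these initial and boundary conditions, for which $f$ has compact support on bounded intervals of $w$.}
\medskip

For $\lambda>0$, (i) gives a complete infinity and an event horizon, which lies at $x=0$ after $w_1$. By (iii), nothing beyond the inner boundary can influence $\mathcal D$. Hence no singularity is visible, whatever the matter in $x<-h$ may do. The function $f_0$ is subject to no constraint equation, and its dependence on $\psi$ and its derivatives are unrestricted.

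Let us locate the experiment of \cite{d24} in this setting. There the initial black hole has $J_0^2/M_0^2=1-\epsilon^2$, the energy supplied is $\delta M=M_0\epsilon$, and the challenging particles satisfy, to leading order,
\begin{equation}
\frac\epsilon2<\frac{\delta J}{\delta M}-1\leq\epsilon .
\label{window}
\end{equation}
Total charges with $M-J=O(\epsilon^2)$ have $\kappa=O(\epsilon)$, so the choice $\lambda=\epsilon$ keeps $k$ bounded. We will see that particles of the type (\ref{window}) move in a bounded range of $x$, that is, within $O(\epsilon)$ of the horizon radius. A cloud of fixed profile in the variables $z$ carries an angular momentum of order $\alpha$, so $\delta J=O(\epsilon)$ corresponds to $\alpha=O(\epsilon)$. Since $\mathcal K$ may contain $\lambda=0$, the threshold $\alpha_0$ does not depend on $\epsilon$. The theorem covers such clouds for all small $\epsilon$, and it also allows $\alpha\gg\epsilon$.

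\section{The capture of test particles}
\label{capture}
It is known that massive test particles always fall into a BTZ black hole \cite{cmp}. We need a version that includes $\lambda=0$ and follows the particle to the inner boundary.

Along a background geodesic $E=-p\cdot\partial_w$ and $L=p\cdot\partial_\psi$ are conserved, and $\dot w=P$, where a dot is the derivative along $p$. Put $\mathcal E=E+\beta L$ and $\mu^2=m^2+L^2/r^2$. The definition of $E$ and the mass shell condition give
\begin{equation}
\mathcal E+\dot x=FP,\qquad \mathcal E-\dot x=\frac{\mu^2}{P}.
\label{shell}
\end{equation}
The geodesic equation for $p_x=P$ reads
\begin{equation}
\frac{d(P^2)}{dw}=-P^2\partial_xF+2LP\,\partial_x\beta+\frac{2\lambda L^2}{r^3}.
\label{Peq}
\end{equation}
Suppose that $w$ and $x$ stay bounded in $\mathcal D$. Then (\ref{Peq}) bounds $P$ from above. If $m$ or $L$ is non-zero, the relation $2P\mathcal E=FP^2+\mu^2$ bounds $P$ away from zero. If $m=L=0$, (\ref{Peq}) does so. The momentum is determined by $x,P,L$, so the geodesic can be continued as long as $w$ and $x$ are bounded.

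Multiplying the two equations (\ref{shell}), and using $\dot Y=2r\dot x$ and (\ref{params}), we find
\begin{equation}
\tfrac14\dot Y^2=r_+^2E^2+BY-m^2Y^2,
\label{radial}
\end{equation}
\begin{equation}
B=\lambda E^2+2\Omega EL-\frac{kL^2}{r_+}-kr_+m^2 .
\end{equation}
It follows that
\begin{equation}
\ddot Y=2B-4m^2Y .
\label{osc}
\end{equation}
(This holds where $\dot Y\neq0$, and then on all of phase space by continuity.) For $\lambda>0$ the usual energy is $E_v=\lambda E+\Omega L$, and
\begin{equation}
\lambda B=E_v^2-L^2-\kappa r_+m^2 .
\end{equation}
Thus a massless particle has $B<0$ exactly when $|L|>|E_v|$. If $\lambda=\epsilon$, $k$ is bounded and $L/E_v$ lies in the window (\ref{window}), then $E/E_v$ is bounded and $B/E_v^2$ is negative and bounded away from zero. Equation (\ref{radial}) then bounds $Y$, as we claimed above.

Consider a particle that starts at $x\geq0$, and assume that $m>0$, or $B<0$, or $\dot x<0$. The vector $\partial_w$ has squared norm $-kY/r_+\leq0$ and is future-directed, so $E\geq0$. Equality would require $p$ to be null and parallel to $\partial_w$. This gives $m=\dot x=kY=0$ and $L=P\Omega Y$, hence $B=0$, contrary to the assumption. Therefore $E>0$.

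The solution of (\ref{osc}) now reaches $Y=0$ at a finite affine parameter, with $\dot Y=-2r_+E$. For $m>0$ it oscillates between the roots of (\ref{radial}), which have opposite signs. For $m=0$ and $B<0$ it is a concave parabola. For $m=0$, $B\geq0$ and $\dot x<0$ we have $\dot Y\leq-2r_+E$ while $Y\geq0$. In each case $x$ is bounded up to this parameter. So is $P$: we use the first equation (\ref{shell}) away from $Y=0$, and the second one near $Y=0$, where $\mathcal E-\dot x\to2E$. Hence $w$ remains finite and the particle enters $x<0$.

In $-h\leq x<0$, equations (\ref{shell}) and (\ref{Fbound}) give, for any particle,
\begin{equation}
\frac{dx}{dw}=\frac F2-\frac{\mu^2}{2P^2}\leq4h|x| .
\end{equation}
Thus $x$ stays negative and $|x|$ decreases no faster than $e^{-4hw}$. The boundary approaches zero like $e^{-5hw}$ and overtakes the particle at finite $w$. We conclude that a pair is captured whenever $m>0$, or $x<0$, or $\dot x<0$, or $B<0$.

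\section{The field equations on ingoing light cones}
\label{equations}
We identify frame components with vectors in $\mathbb R^{2,1}$, and use the Lorentzian cross product with
\begin{equation}
l\times n=s,\qquad s\times n=n,\qquad l\times s=l .
\end{equation}
The coframe $e$ and the connection $\omega$ are one-forms with values in $\mathbb R^{2,1}$, and the covariant derivative is $D=d+\omega\times$. We regard $T$ as a symmetric linear map. For vector fields $X,X'$ define
\begin{align}
\Theta(X,X')={}&de(X,X')+\omega(X)\times e(X')\nonumber\\
&-\omega(X')\times e(X),\\
\Xi(X,X')={}&d\omega(X,X')+\omega(X)\times\omega(X')\nonumber\\
&+(1+T)\big(e(X)\times e(X')\big).
\end{align}
In three dimensions the Einstein tensor determines the curvature. As in the first order formulation of \cite{at,witten}, the absence of torsion and the Einstein equations (\ref{ev}) are equivalent to $\Theta=\Xi=0$.

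Our gauge is $e_x=-n$, $\omega_x=0$. The components of $\Theta=\Xi=0$ with an index $x$ become
\begin{equation}
\partial_xe_A=n\times\omega_A,\qquad \partial_x\omega_A=(1+T)(n\times e_A),
\label{ode}
\end{equation}
for $A=w,\psi$. These are linear ordinary differential equations for $U=(e_w,e_\psi,\omega_w,\omega_\psi)$. We integrate them inwards from the region where $U$ has its background value $\bar U$. They preserve $n\cdot e_w=-1$ and $n\cdot e_\psi=0$. Consequently the cones are null, $\dot w=P$, and the coframe is invertible exactly when $R=s\cdot e_\psi\neq0$. The length element on a cone is $R\,d\psi$, and (\ref{ode}) gives
\begin{equation}
\partial_xR=n\cdot\omega_\psi,\qquad \partial_x^2R=-R\,T(n,n).
\label{ray}
\end{equation}

For $u\in\mathbb R^{2,1}$ let $X_u=e^{-1}(u)$ and $\omega_u=\omega(X_u)$. On the mass shell we introduce the vertical and horizontal vector fields
\begin{equation}
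V_u=(u\times p)^a\frac{\partial}{\partial p^a},\qquad H_u=X_u-V_{\omega_u}.
\end{equation}
We write $X_a,H_a,V_a$ when $u$ is a basis vector. The Vlasov equation is
\begin{equation}
Zf=0,\qquad Z=p^aH_a .
\label{vlasov}
\end{equation}
Its coefficients involve $U$ but no derivative of $U$.

We now show that (\ref{ode}) and (\ref{vlasov}) imply the remaining field equations, where $R\neq0$. The fields $V_u$ generate Lorentz transformations and preserve the measure $dP\,dq/P$. An integration by parts therefore gives
\begin{equation}
({\rm div}\,T)^b:=D_{X_a}T^{ab}=\int p^b\,Zf\,\frac{dP\,dq}{P}=0,
\end{equation}
whether or not the torsion vanishes. Evaluated on three vectors $X,X',X''$, the Bianchi identities read
\begin{align}
D\Theta={}&\sum_{\rm cyc}\Xi(X,X')\times e(X''),\\
D\Xi={}&(1+T)\sum_{\rm cyc}\Theta(X,X')\times e(X'')\nonumber\\
&+\big[(e(X)\times e(X'))\cdot e(X'')\big]\,{\rm div}\,T .
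\end{align}
In the first identity the terms containing $1+T$ cancel because this map is symmetric. By (\ref{ode}), only $\Theta_{w\psi}$ and $\Xi_{w\psi}$ can be non-zero. Inserting $\partial_x,\partial_w,\partial_\psi$ we obtain
\begin{align}
\partial_x\Theta_{w\psi}&=n\times\Xi_{w\psi},\nonumber\\
\partial_x\Xi_{w\psi}&=(1+T)(n\times\Theta_{w\psi}).
\end{align}
Both components vanish at large $x$, so they vanish everywhere. The Einstein-Vlasov system is thus equivalent to (\ref{ode}) and (\ref{vlasov}).

\section{The case of a self-gravitating cloud}
\label{proof}
We now prove the theorem. We use $y=x-x_{\rm in}(w)$ in place of $x$ among the coordinates $z$, and divide (\ref{vlasov}) by $P$:
\begin{equation}
\partial_wf+b\cdot\partial_zf=0 .
\label{transport}
\end{equation}
The vector $b$ is a smooth function of $w,P,q,U$ where $R\neq0$. We write $\bar b$ for its background value. The constants below depend only on $m,h,\mathcal K$, and on the order of differentiation where indicated.

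\paragraph{Reference trajectories.}
Each background trajectory starting in $\mathcal K$ crosses $y=0$ transversally and reaches a negative value of $y$. By continuous dependence the same holds for all neighbouring pairs $(\sigma,z)$, with a common time and a common negative value. Finitely many such neighbourhoods cover $\mathcal K$. Hence there are $w_1>1$, $0<\eta\leq h$ and a box
\begin{equation}
\mathcal B=\{-\eta\leq y\leq y_1,\ \ 0<P_1\leq P\leq P_2,\ \ |q|\leq q_1\}
\end{equation}
such that each of these trajectories reaches $y=-\eta$ before the time $w_1-1$. After enlarging the box, it stays until then at a distance at least $\eta$ from the other faces; here we decrease $\eta$ if necessary to keep $P_1>0$. The background is regular on $\mathcal B$, since $r\geq r_+/2$ for $x\geq-2h$.

\paragraph{A truncated system.}
Choose a smooth function $0\leq\chi(y,P,q)\leq1$ which equals $1$ on $\mathcal B$ and has compact support in $P>0$. Take $x_1$ larger than all values of $y$ on its support. For $y\geq0$ and $0\leq w\leq w_1$ we first solve
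\begin{equation}
\partial_wf+\chi\,b[f]\cdot\partial_zf=0 .
\label{cut}
\end{equation}
Here $b[f]$ is computed from the solution of (\ref{ode}) with $U=\bar U$ at $x=x_1$.

Let $f$ be any function supported in ${\rm supp}\,\chi$ with $0\leq f\leq\alpha\leq1$. Then $|T|\leq C\alpha$, and $T=0$ for $x\geq x_1$. Gronwall's inequality in $x$ gives
\begin{equation}
|U-\bar U|\leq C\alpha .
\label{close}
\end{equation}
If $\alpha_0$ is small, it follows that $R\geq r/2$, that the inner boundary is spacelike for $w\leq w_1$, and that $|b-\bar b|\leq C\alpha$ on ${\rm supp}\,\chi$. In particular the $y$ component of $b$ is negative at $y=0$. Characteristics of $\chi b$ traced backwards therefore stay in $y\geq0$, and no condition is needed at the inner boundary. Points where $\chi=0$ do not move. Transport of $f_0$ along $\chi b$ thus preserves both the bound $0\leq f\leq\alpha$ and the support condition.

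Let $\|\cdot\|_j$ be the $C^j$ norm in $z$ at fixed $w$. We differentiate (\ref{ode}) and use the interpolation inequalities, together with the bounds on $f$ and $U$ just obtained. For two functions $f,\tilde f$ of the above type this gives
\begin{align}
\|\chi b[f]\|_j&\leq C_j(1+\|f\|_j),\nonumber\\
\|\chi b[f]-\chi b[\tilde f]\|_0&\leq C\|f-\tilde f\|_0 .
\label{tame}
\end{align}
Set $f^{(0)}=f_0$, and let $f^{(i+1)}$ solve the linear transport equation with vector $\chi b[f^{(i)}]$ and initial value $f_0$. All iterates are of the above type. Differentiating this equation and integrating along characteristics, we get for $j\geq1$
\begin{align}
\|f^{(i+1)}(w)\|_j\leq{}&C_j\|f_0\|_j\nonumber\\
&+C_j\int_0^w(1+\|f^{(i)}\|_1)\|f^{(i+1)}\|_j\,dw'\nonumber\\
&+C_j\int_0^w(1+\|f^{(i)}\|_j)\|f^{(i+1)}\|_1\,dw' .
\end{align}
For $j=1$ this bounds the iterates on an interval whose length depends only on $\|f_0\|_1$. For $j\geq2$ the inequality is then linear, and bounds them on the same interval. The differences $\Delta_i=\|f^{(i+1)}-f^{(i)}\|_0$ satisfy
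\begin{equation}
\Delta_i(w)\leq C\int_0^w\|f^{(i)}\|_1\,\Delta_{i-1}\,dw' .
\label{diff}
\end{equation}
The iterates therefore converge uniformly, and by interpolation in every $C^j$. The limit solves (\ref{cut}), and the equations give its smoothness in $w$. Restarting the construction, we can continue it within $[0,w_1]$ as long as $\|f\|_1$ stays bounded.

\paragraph{Removal of the truncation.}
Let $z(w)$ be a characteristic starting in ${\rm supp}\,f_0$, and $\bar z(w)$ the background trajectory with the same initial point. While both lie in $\mathcal B$ and $z(w)$ has $y\geq0$,
\begin{equation}
\Big|\frac{d}{dw}(z-\bar z)\Big|\leq C|z-\bar z|+C\alpha .
\end{equation}
Only the Lipschitz constant of $\bar b$ enters here, so no derivative of $f$ is involved. For small $\alpha_0$ we conclude that $|z-\bar z|\leq\eta/2$. Hence $z(w)$ cannot approach the outer faces of $\mathcal B$, and it must leave $y\geq0$ before $\bar z(w)$ reaches $y=-\eta$.

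This has two consequences on the interval of existence. First, $\chi=1$ near the support of $f$. Thus (\ref{transport}) holds, and by Section \ref{equations} we have a solution of the full Einstein-Vlasov system. Second, $f$ vanishes for $w\geq w_1-1$, if the solution exists that long.

\paragraph{Absence of blow-up.}
It remains to bound $\|f\|_1$. A direct use of (\ref{tame}) would give a quadratic inequality, and would require small derivatives. Instead we differentiate along horizontal and vertical directions, as in the Jacobi field method that Taylor used in (3+1) dimensions \cite{taylor}. Since $\Theta=\Xi=0$, we have for constant $u,u'$
\begin{align}
[H_u,H_{u'}]&=H_{\omega_u\times u'-\omega_{u'}\times u}+V_{(1+T)(u\times u')},\nonumber\\
[H_u,V_{u'}]&=V_{\omega_u\times u'} .
\end{align}
Moreover $H_up=-\omega_u\times p$ and $V_up=u\times p$. It follows that $[Z,H_a]$ and $[Z,V_a]$ are linear combinations of the $H_b$ and $V_b$, with coefficients polynomial in $p$, $\omega_b$ and $T$. No derivative of the connection or of $T$ appears. By (\ref{close}), these coefficients are bounded on the support of $f$.

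Because $Zf=0$, the six functions $H_af,V_af$ satisfy
\begin{equation}
Z(H_af)=[Z,H_a]f,\qquad Z(V_af)=[Z,V_a]f .
\end{equation}
Along each characteristic this is a linear system with bounded coefficients, and $Zw=P\geq P_1$. The initial values are bounded by $C\|f_0\|_1$, since (\ref{transport}) determines $\partial_wf$. Conversely, the derivatives $\partial_zf$ are bounded linear combinations of the six functions. Gronwall's inequality yields
\begin{equation}
\|f(w)\|_1\leq C\|f_0\|_1 .
\end{equation}
The solution therefore exists on all of $[0,w_1]$, however large $\|f_0\|_1$ is.

For $w_1-1\leq w\leq w_1$ we have $f=0$, and (\ref{ode}) gives $U=\bar U$. The solution extends smoothly as the background to all later times. This proves (i). Statement (ii) follows from (\ref{close}) and $|T|\leq C\alpha$, and (iii) was checked above.

Finally, let $\tilde f$ be another solution in the stated class. The difference $f-\tilde f$ is transported along $b[f]$ with the source $(b[\tilde f]-b[f])\cdot\partial_z\tilde f$. On a bounded interval of $w$ this source is bounded by a constant times $\|f-\tilde f\|_0$. Gronwall's inequality gives $f=\tilde f$, and (\ref{ode}) gives the same metric. This completes the proof of the theorem.

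\section{The bound on the angular momentum}
\label{bound}
We have still to show that an initial horizon excludes $|J|>M$. This inequality was proved with spinors on spacelike surfaces in \cite{mrs}. We give a short derivation on the initial cone, which also controls the horizon radius. A related length bound for null shells without rotation was obtained in \cite{bj}.

In this section $M$ and $J$ are arbitrary real numbers, and the matter need not be dilute or collisionless. We assume only the dominant energy condition and that the metric is (\ref{btz}) at large $r$. We use the unscaled coordinates on one cone, with $r$ continued inwards as an affine parameter. Then (\ref{ode}) and (\ref{ray}) hold with $x,\psi$ replaced by $r,\phi$. Suppose that the cone contains a closed curve $S$, given by $r=c(\phi)$, whose outgoing expansion is $\theta\leq0$, and that $R>0$ on and outside $S$.

The combinations $a_\pm=\omega_\phi\pm e_\phi$ belong to the two Chern-Simons connections of \cite{at,witten}. By (\ref{ode}) they satisfy
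\begin{equation}
\partial_ra_\pm=\pm\,n\times a_\pm-R\,Tn .
\label{apm}
\end{equation}
Introduce the future null vectors $\xi$ and the unit vectors $\xi'$ by
\begin{equation}
\xi(\zeta)=l+\zeta s+\tfrac12\zeta^2n,\qquad \xi'(\zeta)=s+\zeta n .
\end{equation}
They obey $\xi\times n=\xi'$ and $\xi\times\xi'=\xi$. The tangent $t=\partial_\phi+(dc/d\phi)\partial_r$ of $S$ has $e(t)=R\,\xi'(\zeta_0)$ for a periodic function $\zeta_0(\phi)$. Thus $\xi(\zeta_0)$ is the outgoing null normal of $S$. Define
\begin{align}
\zeta_\pm&=\zeta_0(\phi)\mp\big(r-c(\phi)\big),\nonumber\\
Q_\pm&=\partial_\phi\zeta_\pm+a_\pm\cdot\xi(\zeta_\pm).
\end{align}
On $S$ we have $e_\phi\cdot\xi=-dc/d\phi$, so that
\begin{equation}
Q_\pm=\frac{d\zeta_0}{d\phi}+\omega_\phi\cdot\xi=(D_t\xi)\cdot\xi'=R\theta\leq0 .
\end{equation}
In the radial derivative of $Q_\pm$, the first term of (\ref{apm}) cancels against the variation of $\zeta_\pm$, leaving
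\begin{equation}
\partial_rQ_\pm=-R\,T\big(n,\xi(\zeta_\pm)\big)\leq0 .
\label{mono}
\end{equation}
Hence $Q_\pm\leq0$ everywhere outside $S$.

We evaluate $Q_\pm$ at large $r$. In the frame $l=\partial_v+\frac12N^2\partial_r-N^\phi\partial_\phi$, $n=-\partial_r$, $s=r^{-1}\partial_\phi$, the metric (\ref{btz}) has $e_\phi=rs$ and
\begin{equation}
n\cdot\omega_\phi=1,\qquad s\cdot\omega_\phi=\frac{J}{2r},\qquad l\cdot\omega_\phi=\frac{N^2}{2}.
\label{omegabtz}
\end{equation}
Therefore $a_\pm\cdot a_\pm=M\pm J$. The parallel frame differs from this one by a null rotation about $n$ which is independent of $\phi$. This preserves $a_\pm\cdot a_\pm$, as well as $n\cdot a_\pm=1$ and $s\cdot e_\phi=r$. With $\nu_\pm=\zeta_\pm+s\cdot a_\pm$ we obtain
\begin{equation}
Q_\pm=\partial_\phi\nu_\pm+\tfrac12\big(\nu_\pm^2-M\mp J\big),\qquad \nu_+-\nu_-=2c .
\end{equation}
Averaging over $\phi$ gives $\langle\nu_\pm^2\rangle\leq M\pm J$, so $M\geq|J|$. If $f$ is non-zero anywhere outside $S$, then (\ref{mono}) is strict on an open set for both signs, and
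\begin{equation}
M>|J| .
\label{strict}
\end{equation}
By the Cauchy-Schwarz inequality and (\ref{rplus}), we also have $\langle c\rangle\leq r_+$. By (\ref{ray}), $R$ is concave in $r$ and equals $r$ at large $r$, so $R\leq r$. The length of $S$ is therefore at most $2\pi r_+$. In particular $r_+>0$.

Now let the region inside the cloud be a BTZ black hole with parameters $M_0,J_0$, horizon radius $r_0$ and angular velocity $\Omega_0=J_0/(2r_0^2)$. We take for $S$ the intersection of its horizon with the cone. This curve has $\theta=0$ and length $2\pi r_0$, so $r_+\geq r_0$. We have $M=r_+^2+J^2/(4r_+^2)$, and this expression increases with $r_+$ for $2r_+^2\geq|J|$. Writing $\delta M=M-M_0$ and $\delta J=J-J_0$, we conclude that
\begin{equation}
\delta M\geq\left(\Omega_0+\frac{\delta J}{4r_0^2}\right)\delta J\qquad\text{if }|J|\leq2r_0^2 .
\label{exact}
\end{equation}
For larger $|J|$, overspinning is still excluded by (\ref{strict}).

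In the notation of Section \ref{setup}, $2r_0^2=M_0(1+\epsilon)$. The correction to $\Omega_0$ in (\ref{exact}) thus reduces to the induced term $\delta J/(2M_0)$ of \cite{d24} as $\epsilon\to0$. The parabola (\ref{exact}) touches the line $M=J$ at $J=2r_0^2$, where $\delta J=M_0\epsilon+O(\epsilon^2)$. This is the value selected in \cite{d24}, which explains why the induced term was found there to be just sufficient.

An idealised example, which is not used in the proofs, shows what happens to the window (\ref{window}). Take a thin axisymmetric ring of massless particles with a common momentum, placed just outside the initial horizon. By (\ref{apm}), both $a_\pm$ jump across it by the same future null vector $j$. Normalise the affine parameter so that $\partial_rR=1$ inside the ring, and put $\gamma=-n\cdot j$. From (\ref{omegabtz}) and $a_\pm\cdot a_\pm=M\pm J$ we find
\begin{equation}
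\delta M=\Omega_0\,\delta J+\frac{(\delta J)^2}{4r_0^2\,\gamma}.
\end{equation}
Outside the ring $\partial_rR=1-\gamma$, so the cone opens out to infinity only if $\gamma<1$. The bound (\ref{exact}) is approached as $\gamma\to1$. A ring that would overspin the black hole needs $\gamma>1$, and cannot be placed on a cone coming from infinity.

\section{Summary and discussions}
Earlier tests of cosmic censorship for BTZ black holes asked whether the final parameters can violate $M\geq|J|$. We have addressed the further question of whether the evolution is regular and ends in a black hole. For dilute clouds of collisionless particles the answer is affirmative. The cloud is absorbed in finite advanced time, infinity is complete, and the exterior becomes exactly BTZ. We did not assume symmetry, absorption or stability, and we did not truncate an expansion. The constants are uniform in the extremal and near-horizon limits.

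When the cloud surrounds an initial horizon, the final black hole is strictly subextremal and its radius is at least the initial one. This gives the exact form (\ref{exact}) of the condition proposed in \cite{d24}, with a different interpretation. All the particles in our solutions are absorbed, including those whose angular momentum exceeds their energy. The field equations restrict instead which clouds can be set up outside the black hole. The theorem also applies to data with $M=|J|$, which become exactly extremal in finite time. By (\ref{strict}) such data cannot contain a trapped curve with particles outside it, in agreement with the third law of \cite{mrs}.

The evolution theorem has limits. The threshold $\alpha_0$ depends on the compact set occupied by the cloud, so dense bodies and point particles are not covered. Neither are massless particles that reach infinity. We make no claim about the region beyond the inner boundary. The inequality $M\geq|J|$ and the bound (\ref{exact}) hold for scalar fields obeying the dominant energy condition, but the evolution theorem does not extend to them by our method. Waves are not absorbed in finite time, and they exhibit a horizon instability at extremality \cite{grz}. A stability theorem for fields that is uniform in the extremal limit would require different estimates.

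\end{document}
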